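\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb{F}}

\title{Tur\'{a}n, domination and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $H$ be a $3$-uniform hypergraph on $[n]=\{1,\ldots,n\}$. It is a \emph{Tur\'an hypergraph} if it has no independent set of size four. In the basic example, due to Tur\'an, the vertices are split into three nearly equal parts $V_1,V_2,V_3$, and the edges are the triples of type $V_iV_iV_i$ or $V_iV_iV_{i+1}$, with indices modulo $3$. Their number is
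\[h(n)=\lfloor n/3\rfloor\binom{n-\lfloor n/3\rfloor-1}{2}=\Big(\frac49+o(1)\Big)\binom n3 .\]

\begin{conjecture}[Tur\'an \cite{Turan}]\label{conj:Turan}
Every Tur\'an hypergraph on $[n]$ has at least $h(n)$ edges.
\end{conjecture}

The conjecture is open. The best lower bound on the density is $0.442211$, obtained by Jeong, Park, Im, Lee and Yang \cite{JPILY} with the flag algebras of Razborov \cite{Razborov}. This paper is about the algebraic approach proposed by Kalai \cite{Kalai85} and developed by Kalai and Nevo \cite{KN}. We disprove the main conjecture of \cite{KN}, determine up to a constant factor by how much it fails, and deduce that Kalai's original conjecture holds up to an additive error that does not depend on $n$.

Let $X$ be an $n\times n$ matrix of independent variables. For two families $D,H$ of $k$-subsets of $[n]$, form the $D\times H$ matrix whose $(I,J)$ entry is the minor of $X$ with rows $I$ and columns $J$. The \emph{defect} $\df(D,H)$ is $|D|$ minus the rank of this matrix, and $H$ \emph{dominates} $D$ if the defect is zero. Domination forces $|H|\ge |D|$. Writing subsets of $[n]$ in increasing order, put
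\[B(n)=\{ab:\ a+b\le n\},\qquad C(n)=\{abc:\ a+c\le n,\ 2a+b\le n\}.\]
The size of $B(n)$ is the bound in Mantel's theorem, and $|C(n)|=h(n)$.

\begin{theorem}[{Kalai and Nevo \cite[Theorem 1.3]{KN}}]\label{thm:KN}
A graph on $[n]$ with no independent set of size three dominates $B(n)$.
\end{theorem}

\begin{conjecture}[{Kalai and Nevo \cite[Conjecture 1.6]{KN}}]\label{conj:KN}
Every Tur\'an hypergraph on $[n]$ dominates $C(n)$.
\end{conjecture}

Let $B_r(n)$ and $C_r(n)$ consist of the members of $B(n)$ and $C(n)$ with $a\le r$. For $a\le n/3$ there are $\binom{n-2a}2-\binom a2$ triples in $C(n)$ with first element $a$. Hence
\begin{equation}\label{e:size}
|C_r(n)|=r\binom{n-r-1}{2}\qquad(r\le n/3),
\end{equation}
and $C_r(n)=C(n)$ for $r=\lfloor n/3\rfloor$. Note that $\df(D,H)$ is monotone in $D$.

\begin{theorem}[Tur\'an without domination]\label{thm:counter}
Conjecture~\ref{conj:KN} is false for every $n\ge21$. Moreover, there is an absolute constant $\kappa>0$ such that for all $n\ge 21$ and $5\le r\le n/3$, some Tur\'an hypergraph $H$ on $[n]$ has
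\[\df(C_r(n),H)\ge \kappa r^3 .\]
\end{theorem}

Taking $r=\lfloor n/3\rfloor$, we see that the conjecture fails even asymptotically. Our main result is a matching upper bound, valid for all Tur\'an hypergraphs.

\begin{theorem}[Tur\'an with bounded defect]\label{thm:main}
There is an absolute constant $K$ such that for all $n,r\ge1$, every Tur\'an hypergraph $H$ on $[n]$ has
\[\df(C_r(n),H)\le Kr^3 .\]
\end{theorem}

Thus for $r=o(n)$ the largest possible defect is of order $r^3$, among about $rn^2/2$ rows. The proof goes through vertex links. These may have independent sets of linear size, as they do in Tur\'an's example. Nevertheless, one of them obeys a truncated form of Theorem~\ref{thm:KN}.

\begin{theorem}[Mantel for a link]\label{thm:link}
There is an absolute constant $K_1$ such that every Tur\'an hypergraph on $n\ge K_1r^3$ vertices has a vertex whose link dominates $B_r(n-1)$.
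\end{theorem}

We also show that Conjecture~\ref{conj:KN} becomes true when the coefficients in the definition of $C(n)$ are increased, the first by as little as we like.

\begin{theorem}[Tur\'an with relaxed domination]\label{thm:relaxed}
There is an absolute constant $K_2$ such that for all $0<\varepsilon\le1$, every Tur\'an hypergraph on $[n]$ dominates
\[\{abc:\ (1+\varepsilon)a+c\le n,\ \ K_2\varepsilon^{-2}a+b\le n\}.\]
\end{theorem}

\subsection{Kalai's rank conjecture}
Let $\rank_r(H)$ be the rank of the matrix of minors whose columns are the edges of $H$ and whose rows are all the triples meeting $[r]$. It equals the number of triples meeting $[r]$ in the lexicographic exterior shifting of $H$. The following conjecture dates from 1985; we use the formulation in \cite[Section 5]{KN}.

\begin{conjecture}[Kalai \cite{Kalai85}]\label{conj:Kalai}
Every Tur\'an hypergraph $H$ on $[n]$ satisfies $\rank_r(H)\ge r\binom{n-r-1}2$ for $1\le r\le n/3$.
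\end{conjecture}

For $r=\lfloor n/3\rfloor$ this implies Conjecture~\ref{conj:Turan}. For $r=1$ it says that the complex formed by $H$ and all pairs has first Betti number at most $n-2$. That case is proved in \cite{KN}, and as far as we know no case $r\ge2$ had been established, even asymptotically. Theorem~\ref{thm:main} and \eqref{e:size} give the following.

\begin{corollary}\label{cor:Kalai}
For every Tur\'an hypergraph $H$ on $[n]$ and $1\le r\le n/3$,
\[\rank_r(H)\ge r\binom{n-r-1}{2}-Kr^3 .\]
\end{corollary}

Tur\'an's example has rank at most $r\binom{n-r-1}2$, see Section~\ref{s:34}. So the minimum of $\rank_r$ over Tur\'an hypergraphs is
\[r\binom n2-r(r+1)n+O(r^3),\]
and both terms that involve $n$ are as Kalai predicted. We do not settle Conjectures~\ref{conj:Turan} and~\ref{conj:Kalai}, and our constant $K$ is much too large to improve the density bound of \cite{JPILY}.

Outline: Section~\ref{s:background} relates dominance to motions of graphs. Theorem~\ref{thm:counter} is proved in Section~\ref{s:counter}. In Section~\ref{s:dense} we describe the motions of a dense graph in dimension linear in its order, and in Section~\ref{s:main} we use this description to prove Theorems~\ref{thm:main} and~\ref{thm:link}. Section~\ref{s:34} contains the proof of Theorem~\ref{thm:relaxed} and returns to Tur\'an's problem.

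\section{Dominance and motions}\label{s:background}

\subsection{Dominance}
Index the columns of $X=(x_{iv})$ by a vertex set $V$ of size $n$. Let $\F=\mathbb Q(x_{iv})$, and let $\varphi_1,\ldots,\varphi_n\in\F^V$ be the rows of $X$. The minors with row set $I$ are the coordinates of $\varphi_I=\bigwedge_{i\in I}\varphi_i$. Hence $\df(D,H)$ is the dimension of the space of forms in $\spn\{\varphi_I:I\in D\}$ that vanish on all edges of $H$. It does not depend on the labeling of $V$, and it can only grow when $X$ is specialized.

A family $D$ is \emph{shifted} if it is closed under replacing an element of a member by a smaller element not in that member. The families $C_r(n)$ are shifted. The next fact is standard.

\begin{lemma}\label{lem:clique}
Let $D$ be a shifted family of triples, and let $Y\subseteq V$ have size $y$. The matrix of minors with rows $D$ and columns $\binom Y3$ has rank $|D\cap\binom{[y]}3|$.
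\end{lemma}
\begin{proof}
Restricted to $Y$, the rows $\varphi_1,\ldots,\varphi_y$ form a basis of $\F^Y$, so the $\varphi_J$ with $J\in\binom{[y]}3$ are independent there. For $I\in D$, expand each $\varphi_i$ with $i\in I$, $i>y$, in this basis. This expresses $\varphi_I$ on $Y$ through forms $\varphi_J$ with $J\subseteq[y]$ obtained from $I$ by decreasing elements. All such $J$ are in $D$.
\end{proof}

It is convenient to drop the second inequality in the definition of $C(n)$. Let
\[A_r(n)=\{abc:\ a\le r,\ a+c\le n\}\supseteq C_r(n).\]
For a graph $G$ and a $3$-uniform hypergraph $H$, each on $n$ vertices, write
\[\delta_r(G)=\df(B_r(n),G),\qquad \delta_r(H)=\df(A_r(n),H).\]
We shall prove Theorem~\ref{thm:main} in the stronger form
\begin{equation}\label{e:main}
\delta_r(H)\le Kr^3\qquad\text{for every Tur\'an hypergraph }H .
\end{equation}

\subsection{Connection with hyperconnectivity}
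For a vertex $v$ let $f_v=(x_{1v},\ldots,x_{rv})\in\F^r$. Any $r$ of these vectors form a basis. The equations below define Kalai's hyperconnectivity matroid \cite{KalaiHyper}.

\begin{definition}
(i) A \emph{motion} of a graph $G$ is an assignment of vectors $\xi_v\in\F^r$ to its vertices such that, for every edge $uv$,
\begin{equation}\label{e:motion}
\langle \xi_u,f_v\rangle=\langle \xi_v,f_u\rangle .
\end{equation}

(ii) A set $R$ of vertices is \emph{rigid} in $G$ if for every motion $\xi$ there is a symmetric $r\times r$ matrix $M$ with $\xi_v=Mf_v$ for all $v\in R$.

(iii) For a set $S$ of vertices, the \emph{excess} $\exc(G,S)$ is the least $k$ with the following property. There are a partition $S=S_1\cup S_2$ (a part may be empty) and a subspace of codimension $k$ in the space of motions, all of whose members satisfy \eqref{e:motion} for every pair inside $S_1$ and every pair inside $S_2$.
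\end{definition}

Every motion satisfies \eqref{e:motion} for all pairs inside a rigid set. Adding vertices or edges to $G$ keeps rigid sets rigid and does not increase $\exc(G,S)$. We will often use two immediate facts.

\smallskip
(M1) If $\xi$ is a motion and $\xi_u=Mf_u$ for $r$ neighbors $u$ of $v$, then $\xi_v=M^Tf_v$. In particular, a rigid set stays rigid when we add a vertex with $r$ neighbors in it.

(M2) If $Mf_v=M'f_v$ for $r$ vertices $v$, then $M=M'$.

\subsection{Deleting vertices}
The \emph{link} $L_w$ of a vertex $w$ of $H$ is the graph on $V\setminus\{w\}$ with edge set $\{uv: uvw\in H\}$.

\begin{lemma}\label{lem:delete}
(i) If $H$ has more than $2r$ vertices, then $\delta_r(H)\le\delta_r(H-w)+\delta_r(L_w)$ for every vertex $w$.

(ii) Let $S$ be a set of at least $2r$ vertices of a graph $G$. If every vertex outside $S$ has at least $r$ neighbors in $S$, then $\delta_r(G)\le\exc(G,S)$.
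\end{lemma}
\begin{proof}
For $a\le r$ let $U_a=\spn\{\varphi_{a+1},\ldots,\varphi_{n-a}\}$. Grouping the members of $A_r(n)$ by their first element, we see that $\delta_r(H)$ is the dimension of the space of tuples $(\omega_1,\ldots,\omega_r)$, with $\omega_a\in\bigwedge^2U_a$, such that $\sum_a\varphi_a\wedge\omega_a$ vanishes on $H$. Likewise, $\delta_r(G)$ is the dimension of the space of tuples $(\xi^1,\ldots,\xi^r)$, with $\xi^a\in U_a$, such that $\sum_a\varphi_a\wedge\xi^a$ vanishes on $G$. This vanishing says exactly that $\xi_v=(\xi^1(v),\ldots,\xi^r(v))$ is a motion. Call such motions \emph{reduced}.

Given $S\subseteq V$ of size $s\ge2r$, specialize $X$ by setting
\[x_{iv}=0\qquad\text{for } v\in S \text{ and } r<i\le r+n-s .\]
The matrix stays invertible and the vectors $f_v$ do not change. The other $s$ rows, restricted to $S$, form an $s\times s$ matrix of independent variables, and each $U_a$ restricts to the corresponding space of this smaller matrix. It suffices to bound the two dimensions after such a specialization.

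For (i) take $S=V\setminus\{w\}$. A tuple $(\omega_a)$ for $H$ restricts to a tuple for $H-w$. If the restriction is zero, the tuple is determined by the functions $\xi^a=\omega_a(w,\cdot)|_S\in U_a|_S$. By the vanishing on the edges through $w$, these form a reduced motion of $L_w$.

For (ii) take a partition and a subspace that realize $\exc(G,S)$. A reduced motion in this subspace restricts to a reduced motion of the union of the cliques on $S_1$ and $S_2$. By Theorem~\ref{thm:KN} it vanishes on $S$, and by (M1) it vanishes everywhere. So the reduced motions meet a subspace of codimension $\exc(G,S)$ only in zero.
\end{proof}

\section{Tur\'an without domination}\label{s:counter}
By Lemma~\ref{lem:clique}, for every set $W$ of $q$ vertices,
\begin{equation}\label{e:obstruction}
\df(C_r(n),H)\ge|\{abc\in C_r(n):c>n-q\}|-|\{e\in H:e\cap W\ne\emptyset\}| .
\end{equation}
We construct Tur\'an hypergraphs in which too few edges meet $W$.

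\begin{proposition}\label{prop:construction}
Let $m,k\ge1$ and $q=mk$. Suppose that $r\ge q-1$ and $n\ge\max\{3q,k\binom{m+1}2\}$. Then some Tur\'an hypergraph $H$ on $[n]$ has
\[\df(C_r(n),H)\ge k\sum_{i=0}^{m-1}\binom{ik+1}2-h(q)-\binom q2-\sum_{t=1}^{q-1}\lfloor t^2/4\rfloor .\]
\end{proposition}
\begin{proof}
Let $W$ be the disjoint union of sets $W_0,\ldots,W_{m-1}$ of size $k$, and let $Y=[n]\setminus W$. Choose disjoint sets $P_0,\ldots,P_{m-1}\subseteq Y$ with $|P_i|=ik$. The edges of $H$ are:
\begin{enumerate}
\item all triples in $Y$;
\item the $h(q)$ triples of Tur\'an's example on $W$, placed arbitrarily;
\item all triples $uu'y$ with $u,u'\in W$ and $y\in Y$, \emph{except} those with $y\in P_i$, $u\in W_i$ and $u'\in W_j$ for some $j<i$;
\item all triples $uyy'$ with $u\in W_i$ and $y,y'\in P_i$ for some $i$.
\end{enumerate}
A $4$-set with at most one vertex in $W$ contains an edge of kind (1), and a $4$-set inside $W$ contains one of kind (2). For a fixed $y$ the pairs $uu'$ excepted in (3) form a bipartite graph, so a $4$-set with three vertices in $W$ contains an edge of kind (3). Finally, if $uu'y$ and $uu'y'$ are both excepted, with $u\in W_i$ in the later block, then $y,y'\in P_i$, and $uyy'$ is an edge of kind (4). Thus $H$ is a Tur\'an hypergraph.

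For each $i$ there are $k(ik)^2$ exceptions in (3) and $k\binom{ik}2$ edges in (4). So the number of edges meeting $W$ is
\begin{equation}\label{e:edges}
h(q)+\binom q2(n-q)-k\sum_{i=0}^{m-1}\binom{ik+1}2 .
\end{equation}
A triple $abc\in C(n)$ with $c=n-t$ and $t<q$ has $a\le t\le r$. Given $a$ and $t$, there are $n-a-\max\{2a,t+1\}\ge0$ choices of $b$. Since
\[\sum_{a=1}^t\big(a+\max\{2a,t+1\}\big)=3\binom{t+1}2+\lfloor t^2/4\rfloor,\]
the first term on the right of \eqref{e:obstruction} equals
\begin{equation}\label{e:rows}
\binom q2(n-q-1)-\sum_{t=1}^{q-1}\lfloor t^2/4\rfloor .
\end{equation}
Subtracting \eqref{e:edges} from \eqref{e:rows} gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
First take $m=6$ and $k=1$, which is allowed for $n\ge21$ and $r\ge5$. Then \eqref{e:rows} equals $15n-118$ and \eqref{e:edges} equals $15n-119$, so the defect is at least $1$. This disproves Conjecture~\ref{conj:KN}, and gives the second assertion for bounded $r$.

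For large $r$ take $m=30$ and $k=\lfloor r/155\rfloor$. Then $q=30k\le r$ and $k\binom{31}2=465k\le3r\le n$. The defect is at least
\[\Big(\frac{8555}{2}-2000-2250\Big)k^3-O(k^2)=\frac{55}2k^3-O(k^2).\qedhere\]
\end{proof}

\section{Motions of dense graphs}\label{s:dense}
If matrices $M_v$ satisfy $M_u=M_v^T$ on every edge $uv$, then $\xi_v=M_vf_v$ is a motion. We show that every motion is nearly of this form. It is essential here that $r$ may be a constant fraction of the number of vertices.

\begin{proposition}\label{prop:labels}
For every $\eta>0$ there is $K(\eta)$ such that the following holds for all $r$. If $\xi$ is a motion of a graph on $N\ge K(\eta)r$ vertices, then there are matrices $M_v$ with $\xi_v=M_vf_v$ for all $v$, such that $M_u=M_v^T$ for all but at most $\eta N^2$ edges $uv$.
\end{proposition}

Degree and connectivity conditions for maximal rank in the hyperconnectivity matroid, and in the bipartite rigidity matroid of \cite{KNN}, were given by Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV}. Proposition~\ref{prop:labels} assumes nothing about the graph, and is closer in spirit to the agreement theorem of Polishchuk and Spielman \cite{PS}. The proof uses dependent random choice (see \cite{FS}) and then specializes the vectors $f_v$ to a code with sparse parity checks. The way the checks are used comes from Dinur, Sudan and Wigderson \cite{DSW}.

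\begin{lemma}\label{lem:seed}
For every $0<\varepsilon<1$ there are $\beta>0$ and $K'$ such that the following holds for all $r$. If $\xi$ is a motion of a graph $G$ with $N\ge K'r$ vertices and at least $\varepsilon N^2$ edges, then there is a matrix $M$ with $\xi_v=Mf_v$ for at least $\beta N$ non-isolated vertices $v$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil8/\varepsilon^2\rceil$ and $s=\ell r$. Choose $d=d(\varepsilon)$ such that
\[4^\ell e^{-d/\ell}<\tfrac12\qquad\text{and}\qquad 2(3/4)^d+(2/3)^d\le1/\ell .\]
Put $\gamma=(3\varepsilon/4)^d$, $\beta=\gamma\varepsilon/2$ and $K'=\ell/\beta$.

\textbf{First}, we find a set in which most $d$-tuples have many common neighbors. By averaging, some set $A$ of $s$ vertices sends at least $2\varepsilon s(N-s)$ edges to its complement. Write $\Gamma(y)$ for the set of neighbors of $y$ in $A$. The set $Y$ of vertices $y\notin A$ with $|\Gamma(y)|\ge\varepsilon s$ has size at least $\varepsilon(N-s)\ge\varepsilon N/2$. Thus $\gamma|Y|\ge\beta N\ge s$.

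Choose $y_0\in Y$ uniformly, and then a tuple $t\in\Gamma(y_0)^d$ uniformly. Let
\[Y'=\{y\in Y:\ |\Gamma(y)\cap\Gamma(y_0)|\ge\tfrac\varepsilon2|\Gamma(y_0)|\}.\]
A given tuple with fewer than $2\gamma|Y|$ common neighbors in $Y$ is chosen with probability at most $2\gamma(\varepsilon s)^{-d}$. So $t$ is such a tuple with probability at most $2(3/4)^d$. The expected number of common neighbors of $t$ in $Y\setminus Y'$ is at most $(\varepsilon/2)^d|Y|$, so this number reaches $\gamma|Y|$ with probability at most $(2/3)^d$.

Call a tuple \emph{good} if it has at least $\gamma|Y|$ common neighbors in $Y'$. We can now fix $y_0$ so that at most a $1/\ell$ fraction of the $d$-tuples in $A'=\Gamma(y_0)$ are not good. In particular $|Y'|\ge\beta N$. Let $m=|A'|\le s$. Every $y\in Y'$ has at least $\varepsilon^2s/2\ge4r$ neighbors in $A'$.

\textbf{Second}, we choose the parity checks. Take $m$ independent uniform $d$-tuples in $A'$. The expected number that are not good is at most $r$, so with probability at least $1/2$ there are at most $2r$ of them. The probability that some $r$ of the tuples all avoid some set of $r$ vertices of $A'$ is at most
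\[4^m(1-r/m)^{dr}\le(4^\ell e^{-d/\ell})^r<\tfrac12 .\]
Hence there is a list $T$ of exactly $m-2r$ good tuples such that
\[|T(Z)|>m-3r\qquad\text{for all }Z\subseteq A'\text{ with }|Z|\ge r,\]
where $T(Z)$ is the sublist of tuples meeting $Z$.

Among the sets $Z\subseteq A'$ of size at most $m-3r$, let $Z_0$ maximize $|Z|-|T(Z)|$. The maximum is nonnegative, so $|Z_0|<r$. Put $A''=A'\setminus Z_0$ and $T''=T\setminus T(Z_0)$. Then $|A''|-|T''|>r$. If $y\in Y'$ and $Z\subseteq A''\setminus\Gamma(y)$, then $|Z\cup Z_0|\le m-3r$, so by the choice of $Z_0$ at least $|Z|$ tuples of $T''$ meet $Z$. By Hall's theorem, the vertices of $A''\setminus\Gamma(y)$ can be matched to distinct tuples of $T''$ that contain them.

Let $P$ be a rational $T''\times A''$ matrix whose row $t$ is supported on the vertices of $t$. For a general choice of the entries, these matchings show that the columns indexed by $A''\setminus\Gamma(y)$ are independent, for all $y\in Y'$ simultaneously. Let $k=\dim\ker P$, so that $r\le k\le|A''|\le s$. Take a basis of $\ker P$, and for $u\in A''$ let $g_u\in\mathbb Q^k$ list the $u$-coordinates of the basis vectors. Then $\sum_uP_{tu}g_u=0$ for all $t\in T''$. For $y\in Y'$, no nonzero vector in $\ker P$ vanishes on $A''\cap\Gamma(y)$, so the $g_u$ with $u\in A''\cap\Gamma(y)$ span $\mathbb Q^k$. Choose also vectors $g_y\in\mathbb Q^k$, $y\in Y'$, any $k$ of which are independent.

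\textbf{Third}, we determine the motions of the bipartite subgraph $G'$ of $G$ between $A''$ and $Y'$. Let $\zeta$ be a motion of $G'$ in dimension $k$, with $g$ in place of $f$. For $t\in T''$ and each of its at least $k$ common neighbors $y\in Y'$,
\[\Big\langle\sum_uP_{tu}\zeta_u,\,g_y\Big\rangle=\Big\langle\zeta_y,\,\sum_uP_{tu}g_u\Big\rangle=0 .\]
So $\sum_uP_{tu}\zeta_u=0$; that is, each of the $k$ coordinates of $\zeta|_{A''}$ lies in $\ker P$. By the spanning property, $\zeta|_{A''}$ determines $\zeta$. Thus these motions form a space of dimension at most $k^2$.

The same bound then holds for generic vectors $\hat f_v$ in dimension $k$, which we obtain by appending $k-r$ new variables to each $f_v$. The assignments
\[\zeta_u=\hat M^T\hat f_u\quad(u\in A''),\qquad \zeta_y=\hat M\hat f_y\quad(y\in Y'),\]
with $\hat M$ a $k\times k$ matrix, already form a $k^2$-dimensional space of motions, so there are no others. In particular $\xi$, padded with $k-r$ zeros, has this form. The vectors $\hat f_u$ span, and so do the vectors $\hat f_y$, so the last $k-r$ columns and the last $k-r$ rows of $\hat M$ vanish. The remaining block $M$ satisfies $\xi_y=Mf_y$ for all $y\in Y'$. Any $r$ of these equations determine $M$, so its entries lie in $\F$.
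\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
Assume $\eta<1$. Take $\beta$ from Lemma~\ref{lem:seed} with $\varepsilon=\eta/2$, and decrease it so that $\beta\le\eta/4$. Let $q=\lceil2/\beta\rceil$ and $K(\eta)=\max\{K',8q^2/\eta\}$.

Put $V(M)=\{v:\xi_v=Mf_v\}$, and call $M$ \emph{popular} if $|V(M)|\ge\beta N$. By (M2), the sets $V(M)$ of $q$ popular matrices would cover at least $2N-q^2r>N$ vertices. So fewer than $q$ matrices are popular. For each $v$ choose $M_v$ with $v\in V(M_v)$, popular if possible.

There are fewer than $\eta N^2/2$ edges $uv$ with neither $M_u$ nor $M_v$ popular. Otherwise Lemma~\ref{lem:seed}, applied to the spanning subgraph formed by these edges, would give a popular matrix for one of their endpoints.

Consider next an edge $uv$ with $M=M_u$ popular and $M_v\ne M^T$. If $v\notin V(M^T)$, then by (M1) $v$ has fewer than $r$ neighbors in $V(M)$; there are at most $qrN$ such edges. If $v\in V(M^T)$ and $M^T$ is not popular, then each $u$ allows fewer than $\beta N$ choices of $v$. Otherwise $v$ lies in the sets of two different popular matrices, which by (M2) happens for at most $q^2r$ vertices. The total is at most $(\eta/2+\beta)N^2+2q^2rN\le\eta N^2$.
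\end{proof}

\section{Tur\'an with bounded defect}\label{s:main}
Throughout this section $H$ is a Tur\'an hypergraph. For a pair $e$ of vertices let $N(e)=\{v:e\cup\{v\}\in H\}$. We first find a small set $S$ on which the motions of all links of vertices outside $S$ are determined. Then we show that in a suitable link two rigid sets nearly cover $S$. Finally we bound the total effect of the uncovered vertices.

\subsection{A small core}
The following argument uses an optimal strategy in a symmetric game, as in the tournament games of Fisher and Ryan \cite{FR}.

\begin{lemma}\label{lem:core}
Let $H$ have $n\ge2$ vertices, and let $s$ be even with $32\ln n\le s\le n$. There is a set $S$ of $s$ vertices such that $|N(e)\cap S|\ge s/8$ for every pair $e$ disjoint from $S$.
\end{lemma}
\begin{proof}
For pairs $e,e'$ let $a(e,e')=1$ if $e'$ meets $e\cup N(e)$, and $a(e,e')=0$ otherwise. Since $H$ is a Tur\'an hypergraph, $a(e,e')+a(e',e)\ge1$. On the pairs of any given set of at least two vertices, the game with skew-symmetric payoff $a(e,e')-a(e',e)$ has value zero. So there is a distribution on these pairs $e'$ such that $\mathbb E\,a(e,e')\ge1/2$ for every pair $e$ in the set.

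Draw $s/2$ disjoint pairs one after another, each from this distribution for the set of unused vertices, and let $S$ be their union. Fix a pair $e$. Call a step a success if $e$ meets a pair drawn earlier, or if the new pair meets $e\cup N(e)$. Given the past, each step is a success with probability at least $1/2$. By Hoeffding's bound for the binomial distribution, the probability of fewer than $s/8$ successes is at most $\exp(-s/16)\le n^{-2}$. Hence in some outcome every pair has at least $s/8$ successes. If $e$ is disjoint from $S$, each success supplies a new vertex of $N(e)\cap S$.
\end{proof}

\subsection{Two rigid sets}
The next lemma is modeled on a simple observation: three given vertices lie in three different components of at most one link. We need a robust version of this, and we must also exclude matrices that are not symmetric.

\begin{lemma}\label{lem:two}
There is an absolute constant $K_0\ge1000$ with the following property. Let the vertex set of $H$ be the disjoint union of $S$ and $Q$, where $|S|=|Q|=s\ge K_0r$. Then for some $w\in Q$ there are disjoint sets $R_1,R_2\subseteq S$, each rigid in $L_w$, with $|R_1|+|R_2|\ge0.99s$.
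\end{lemma}
\begin{proof}
Choose $\eta>0$, and then $K_0\ge\max\{1000,K(\eta)\}$, so that $480\eta+9/K_0\le10^{-24}$.

Let $w\in Q$. For each $R\subseteq S$, the motions of $L_w$ that are given on $R$ by a symmetric matrix form a subspace, which is proper unless $R$ is rigid. As $\F$ is infinite, there is a motion $\xi^w$ outside all the proper ones. Let $M^w_v$ be the matrices that Proposition~\ref{prop:labels} provides for $\xi^w$. By the choice of $\xi^w$, for every symmetric $M$ the set $\{u\in S:M^w_u=M\}$ is rigid in $L_w$. Call $u,u'\in S$ \emph{$w$-equivalent} if $M^w_{u'}$ equals $M^w_u$ or its transpose.

Choose $w_1,\ldots,w_4\in Q$ and $u_1,u_2,u_3\in S$ uniformly and independently. Call this sample \emph{clean} if its seven vertices are distinct and $M^{w_i}_v=(M^{w_i}_{v'})^T$ whenever $w_ivv'$ is an edge of $H$ inside the sample. Each link has at most $4\eta s^2$ exceptional edges. So each of the $4\binom62$ choices of $i$ and two other positions fails with probability at most $8\eta$, and the sample fails to be clean with probability at most $480\eta+9/s\le10^{-24}$. Consider two events:

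\smallskip
$\mathcal A(w)$: the matrices $M^w_{u_1}$ and $M^w_{u_2}$ are equal and not symmetric;

$\mathcal B(w)$: no two of $u_1,u_2,u_3$ are $w$-equivalent.
\smallskip

In a clean sample, $\mathcal A(w_1),\ldots,\mathcal A(w_4)$ cannot all hold. If they do, no triple $w_iu_1u_2$ is an edge. So for $i\ne j$ one of $w_iw_ju_1$, $w_iw_ju_2$ is an edge, and $M^{w_i}_{w_j}=(M^{w_i}_{u_1})^T$. Some triple $w_iw_jw_k$ is also an edge, and then $M^{w_i}_{w_j}=(M^{w_i}_{w_k})^T$ says that $M^{w_i}_{u_1}$ is symmetric, a contradiction.

In a clean sample, $\mathcal B(w_1)$ and $\mathcal B(w_2)$ cannot both hold either. If they do, no triple $w_1u_ju_k$ or $w_2u_ju_k$ is an edge. So at least two of $u_1,u_2,u_3$ are in $N(w_1w_2)$. These two have the common neighbor $w_2$ in $L_{w_1}$, so they are $w_1$-equivalent, a contradiction.

By Jensen's inequality, applied conditionally on $u_1,u_2,u_3$, we get $\Pr[\mathcal A(w_1)]^4\le10^{-24}$ and $\Pr[\mathcal B(w_1)]^2\le10^{-24}$. So there is a fixed $w\in Q$ with
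\[\Pr[\mathcal A(w)]+\Pr[\mathcal B(w)]\le\theta:=2\cdot10^{-6}.\]
Let $p_1s$ and $p_2s$ be the sizes of the two largest $w$-equivalence classes, with $p_2=0$ if there is only one class. Then $(1-p_1-p_2)^2\le\Pr[\mathcal B(w)]\le\theta$. A class of size $ps$ whose matrices are not symmetric has $p^2/2\le\Pr[\mathcal A(w)]\le\theta$. Take the two largest classes, replacing a class by the empty set if its matrices are not symmetric. The resulting sets are rigid, and they miss at most $(\sqrt\theta+2\sqrt{2\theta})s<0.01s$ vertices of $S$.
\end{proof}

\subsection{The total excess}
A link as in Lemma~\ref{lem:two} may still have positive excess. We show that each vertex or pair in $S$ can be responsible for this in only $O(r)$ links.

\begin{proposition}\label{prop:excess}
Let $H$ have $n$ vertices, let $s$ be even with $\max\{K_0r,32\ln n\}\le s\le n/2$, and let $S$ be given by Lemma~\ref{lem:core}. The other vertices can be ordered as $w_1,\ldots,w_{n-s}$ so that
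\[\sum_{j>s}\exc(G_j,S)\le3rs^2,\]
where $G_j$ is the link of $w_j$ in the hypergraph induced on $S\cup\{w_1,\ldots,w_j\}$.
\end{proposition}
\begin{proof}
Define the order from the end. While $j>s$ vertices outside $S$ remain, let $Q$ consist of any $s$ of them, and let $w_j$ be the vertex that Lemma~\ref{lem:two} provides for $H[S\cup Q]$. The $s$ vertices that are left over are ordered arbitrarily. Thus for each $j>s$, two disjoint subsets of $S$ that are rigid in $G_j$ cover at least $0.99s$ vertices. Also, every $w_i$ with $i<j$ has at least $s/8$ neighbors in $S$ in the graph $G_j$.

Say that $u\in S$ is \emph{light at $j$} if $uw_iw_j\in H$ for fewer than $2r$ indices $i<j$. We split the indices $j>s$ into two cases.

\textbf{Case 1: some $R\subseteq S$ with $|R|\ge0.9s$ is rigid in $G_j$.}
Every $w_i$ with $i<j$ has at least $s/40\ge r$ neighbors in $R$. By (M1), the set $R\cup\{w_1,\ldots,w_{j-1}\}$ is rigid, and hence so is the set $S_1$ of vertices of $S$ that are not light at $j$. Let $S_2=S\setminus S_1$. Imposing \eqref{e:motion} on the non-edges of $G_j$ inside $S_2$, we see that $\exc(G_j,S)$ is at most the number of these non-edges.

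Fix a pair $uu'$ in $S$, and let $J$ be the set of indices $j$ in Case 1 for which $u$ and $u'$ are light at $j$ and $uu'w_j\notin H$. If $i<j$ are both in $J$, then the $4$-set $uu'w_iw_j$ shows that $uw_iw_j$ or $u'w_iw_j$ is an edge. Taking $j=\max J$ gives $|J|<4r$. So the indices in Case 1 contribute at most $4r\binom s2\le2rs^2$ to the sum.

\textbf{Case 2: there is no such $R$.}
The two rigid sets $R_1,R_2\subseteq S$ of $G_j$ then have more than $0.09s$ vertices each. Every motion is given on them by symmetric matrices $M_1,M_2$, which by (M2) depend linearly on the motion. Extend $R_1$ and $R_2$ to maximal rigid sets $\hat R_1$ and $\hat R_2$ of $G_j$. By (M1), a vertex with at least $2r$ neighbors in $\hat R_1\cup\hat R_2$ belongs to this union. In particular the union contains $w_1,\ldots,w_{j-1}$.

Let $O_j=S\setminus(\hat R_1\cup\hat R_2)$. It follows that every $u\in O_j$ is light at $j$, and has fewer than $0.01s+2r$ neighbors in $S$ in the graph $G_j$. Imposing $\xi_u=M_1f_u$ for all $u\in O_j$, and taking $S_1=(\hat R_1\cap S)\cup O_j$ and $S_2=S\setminus S_1$, we get
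\[\exc(G_j,S)\le r|O_j| .\]

Fix $u\in S$, and let $J$ be the set of indices $j$ in Case 2 with $u\in O_j$. We claim that $|J|<3r$. Suppose not, let $j=\max J$, and let $R_1,R_2$ refer to $G_j$. Since $u$ is light at $j$, at least $r$ indices $i<j$ in $J$ have $uw_iw_j\notin H$. Take such an $i$. If $u'\in S\setminus\{u\}$ is adjacent to $u$ neither in $G_i$ nor in $G_j$, then the $4$-set $uu'w_iw_j$ forces $u'w_iw_j\in H$. So in $G_j$ the vertex $w_i$ is adjacent to all but at most $0.02s+4r+1$ vertices of $S$, and it has at least $r$ neighbors in each of $R_1$ and $R_2$.

By (M1), every motion of $G_j$ therefore satisfies $M_1f_{w_i}=M_2f_{w_i}$ for $r$ indices $i$, and by (M2) $M_1=M_2$. Thus $R_1\cup R_2$ is rigid, which puts $j$ in Case 1. This proves the claim. So the indices in Case 2 contribute at most $3r^2s\le rs^2$ to the sum.
\end{proof}

In the next two proofs, $s$ is the least even integer with $s\ge\max\{K_0r,32\ln n\}$.

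\begin{proof}[Proof of Theorem~\ref{thm:link}]
We have $rs^2=O(r^3+r\ln^2n)$ and $r\le(n/K_1)^{1/3}$. So if $K_1$ is large enough, then $n-2s>3rs^2$. By Proposition~\ref{prop:excess}, some $j>s$ has $\exc(G_j,S)=0$. The full link $L_{w_j}$ contains $G_j$, so $\exc(L_{w_j},S)=0$ too. Each of its vertices outside $S$ has at least $s/8\ge r$ neighbors in $S$. Lemma~\ref{lem:delete}(ii) gives $\delta_r(L_{w_j})=0$.
\end{proof}

\begin{proof}[Proof of \eqref{e:main} and Theorem~\ref{thm:main}]
As long as $n\ge K_1r^3$, Theorem~\ref{thm:link} and Lemma~\ref{lem:delete}(i) let us delete a vertex without decreasing $\delta_r(H)$. So we may assume that $n<K_1r^3$, and then $s=O(r)$. If $n<2s$, then $\delta_r(H)\le|A_r(n)|\le2rs^2$. Otherwise take the order from Proposition~\ref{prop:excess} and delete $w_{n-s},\ldots,w_{s+1}$ in turn. The two parts of Lemma~\ref{lem:delete} give
\[\delta_r(H)\le|A_r(2s)|+\sum_{j>s}\delta_r(G_j)\le2rs^2+\sum_{j>s}\exc(G_j,S)\le5rs^2=O(r^3).\qedhere\]
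\end{proof}

\section{Tur\'an's $(3,4)$-problem}\label{s:34}
We first pass from bounded defect to domination. A single linear dependency among the rows in Theorem~\ref{thm:relaxed} generates more dependencies than \eqref{e:main} allows. The permutations below are those of the usual proof that exterior shifting produces a shifted family, see \cite{BK}.

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Let $K_2=16K+5$, and suppose that the rows indexed by the family are linearly dependent on the columns $H$. Let $I=\{r<b<c\}$ be the lexicographically last triple in the support of a dependency, and put $m=\lceil\varepsilon r\rceil\le r$. Every triple $\{x<y<z\}$ in the support has $x\le r$ and $x+z\le n$, and if $x=r$ then $z\le n-r-m$.

Consider the triples $J=\{a'<b'<c'\}$ with
\[a'\ge r,\qquad n-r-m\le c'\le n-a',\qquad \max\{b,2r\}<b'<n-2r .\]
These conditions imply $a'\le r+m\le2r$ and $c'\ge n-2r$. There are $\binom{m+2}2>\varepsilon^2r^2/2$ choices of $(a',c')$, and at least $n-b-5r\ge(K_2-5)\varepsilon^{-2}r$ choices of $b'$. So there are more than $8Kr^3$ such triples.

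Given $J$, let $\sigma$ be the permutation of $[n]$ that maps $I$ onto $J$ and is increasing both on $I$ and on its complement. As $J\ge I$ coordinatewise, we have $\sigma(i)\ge i$ on $I$ and $\sigma(i)\le i$ off $I$. Hence every triple that precedes $I$ lexicographically is mapped to a triple that precedes $J$. Permuting the rows of $X$ by $\sigma$ is an automorphism of $\F$, so it turns our dependency into one whose last triple is $J$.

The new support lies in $A_{2r}(n)$. Indeed, the image of $\{x<y<z\}$ has largest element at most $\max\{z,c'\}$. If $x<r$, its least element is at most $x$, and $\max\{z,c'\}\le n-x$. If $x=r$, its least element is at most $a'$, and $\max\{z,c'\}\le n-a'$.

Dependencies with different last triples are linearly independent. So $\delta_{2r}(H)>K(2r)^3$, contrary to \eqref{e:main}.
\end{proof}

Next we check that the main term in Corollary~\ref{cor:Kalai} cannot be improved. By Lemma~\ref{lem:clique}, for a clique on $y\ge r$ vertices the value of $\rank_r$ is
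\[\rho(y)=\binom y3-\binom{y-r}3=r\binom y2-\binom{r+1}2y+\binom{r+2}3 .\]
In Tur\'an's example let $n_i=|V_i|\ge r$. Each vertex of $V_{i+1}$ extends the clique on $V_i$ to a clique on $n_i+1$ vertices, so its triples with two vertices in $V_i$ raise the rank by at most $\rho(n_i+1)-\rho(n_i)=rn_i-\binom{r+1}2$. The total rank is therefore at most
\[r\binom n2-r(r+1)n+3\binom{r+2}3=r\binom{n-r-1}2 .\]

What remains of Kalai's conjecture is the term of order $r^3$. Replacing $Kr^3$ by $o(r^3)$ in Corollary~\ref{cor:Kalai} would give Tur\'an's density $4/9$. By Theorem~\ref{thm:counter}, this cannot be achieved with the rows $C_r(n)$ alone. Our construction does not exclude another fixed choice of rows.

\begin{problem}
Is there a shifted family of $(\frac49-o(1))\binom n3$ triples that is dominated by every Tur\'an hypergraph on $[n]$?
\end{problem}

\begin{problem}
Is there $\alpha>0$ such that Conjecture~\ref{conj:Kalai} holds, with no error term, for all $r\le\alpha n$?
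\end{problem}

\end{document}
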